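\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ebew}{\hfill\rule{1.2ex}{1.2ex}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}
\begin{center}
{\bf\Large A renorming of $\ell^1$ has totally incomparable isometric preduals,
and every space with separable dual embeds into one of its isometric preduals.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}\noindent
We construct one equivalent norm on $\ell^1$, as close as we please to the usual
one, with the following properties. One of its isometric preduals is isomorphic to
$c_0$, another contains neither $c_0$ nor any $\ell^q$, and every Banach space with
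separable dual embeds into some isometric predual. Thus two Banach spaces with
isometric duals need not have any infinite dimensional subspace in common.
\end{abstract}
\vspace{1cm}

A Banach space $X$ is an isometric predual of a Banach space $Z$ if $X^*$ is
linearly isometric to $Z$, and an isomorphic predual if $X^*$ is merely isomorphic
to $Z$. It is a unique predual if all isometric preduals of $X^*$ are isometric to
$X$. We ask how much of $X$ can be recovered from the normed space $X^*$.

Often all of it can. This is so for $L^1$-spaces by Grothendieck \cite{Gr} and for
preduals of von Neumann algebras by Sakai \cite{Sa}. It is so, under every
equivalent norm, if $X$ has the Radon--Nikod\'ym property, if $X^*$ does not contain
$\ell^1$, or if $X$ has property (X) of Godefroy and Talagrand \cite{GT}, \cite{G}.
Pfitzner \cite{Pf} established property (X) for separable L-embedded spaces, and
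Aliaga, C\'uth and Vico \cite{ACV} have recently proved that Lipschitz-free spaces
are unique preduals.

In the classical cases of non-uniqueness the different preduals still resemble each
other. Every infinite dimensional isometric predual of a real $L^1$-space contains
$c_0$ (Zippin \cite{Z1}), and in an isometric predual of $\ell^1$ every infinite
dimensional subspace does (Fonf \cite{Fo}). This suggests that $c_0$ is what causes
non-uniqueness (cf.\ \cite{G}). It also suggests two more cautious questions. If
$X^*$ and $Y^*$ are isometric and $X$ contains $c_0$, must $Y$ contain $c_0$? Must
$X$ and $Y$, when infinite dimensional, at least share some infinite dimensional
subspace?

We refer to \cite{G} for preduals and to \cite{LT} for bases.

Scalars are real or complex; in the complex case ``integer coordinates'' means
Gaussian integers. ``Contains'' always means ``contains an isomorphic copy of''. We
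write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. The unit vectors of
$\ell^1(\Gamma)$ are denoted by $e_\gamma$, and the elements of
$\ell^\infty(\Gamma)$ are regarded as functionals on $\ell^1(\Gamma)$. We shall use
Zippin's theorem \cite{Z2} that a Banach space with separable dual embeds into a
space with a shrinking basis. After renorming, such a basis is normalized and
bimonotone, and its coefficient functionals form a normalized, bimonotone and
boundedly complete basis of the dual \cite[1.b]{LT}.

\begin{definition}
Two infinite dimensional Banach spaces are totally incomparable if no infinite
dimensional Banach space embeds into both of them.
\end{definition}
For isomorphic preduals the situation is known to be very different from the
classical isometric one \cite{BD}, \cite{FOS}.
\begin{theorem}[Bourgain, Delbaen; Freeman, Odell, Schlumprecht]\label{known}
There is an isomorphic predual of $\ell^1$ which is totally incomparable with
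$c_0$. Every Banach space with separable dual embeds into an isomorphic predual of
$\ell^1$.
\end{theorem}

This does not answer the questions above. The spaces of \cite{BD} have the
Radon--Nikod\'ym property, so they remain unique preduals however they are renormed,
and in \cite{FOS} the norm of the dual depends on the space to be embedded. We show
that both phenomena nevertheless occur among the isometric preduals of a single
space.

\begin{theorem}\label{main}
Let $\eps>0$. There is a norm $|\cdot|$ on $\ell^1$ with
$\norm{z}_1\leq|z|\leq(1+\eps)\norm{z}_1$ such that $Z=(\ell^1,|\cdot|)$ has
\begin{enumerate}
\item[{\rm(i)}] an isometric predual $X$ which is isomorphic to $c_0$,
\item[{\rm(ii)}] an isometric predual $Y$ which contains neither $c_0$ nor any
$\ell^q$, $1\leq q<\infty$,
\item[{\rm(iii)}] for every Banach space $E$ with separable dual, an isometric
predual $X_E$ which contains $E$.
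\end{enumerate}
\end{theorem}
{\it Proof}:
We use the method of Bourgain and Delbaen, in the dual form and with the weights of
Argyros and Haydon \cite{AH}. That method produces one sequence of projections on
$\ell^1$, and hence one predual. We shall produce many sequences which together form
a bounded semigroup, so that a single norm makes all of them contractive.

The difficulty is that the usual projections are bounded only because of
cancellations, and composing them with coordinate projections destroys these. We
therefore guard each cancellation by auxiliary coordinates, which will be nodes with
load $0$. Whatever destroys the cancellation also deletes one of its guards, and
this discards all earlier terms. So the errors cannot accumulate.

\step{The nodes.}
Fix an integer $m\geq4$ such that $M=m/(m-2)\leq1+\eps$. Put $m_j=2^jm$ for
$j\in\N_0$ and $N_j=2^{j^2}$ for $j\in\N$.

By induction on $n\in\N$ we construct disjoint finite sets $\Delta_n$. We write
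$\Gamma_n=\Delta_1\cup\dots\cup\Delta_n$, $\Gamma_0=\emptyset$ and
$\Gamma=\bigcup\Gamma_n$. An element of $\Delta_n$ is a quadruple
$\gamma=(n,j,\gamma^-,u_\gamma)$, called a node of rank $n$ and weight $j$. Its
predecessor $\gamma^-$ is a node of $\Gamma_{n-1}$ of the same weight, or else the
symbol $*$. Its load $u_\gamma$ is an element of $\ell^1(\Gamma_{n-1})$. We put
$e_*=0$ and
\[
c_\gamma=e_{\gamma^-}+\frac{1}{m_j}\,u_\gamma .
\]
The chain $C(\gamma)$ consists of the nodes among
$\gamma,\gamma^-,\gamma^{--},\ldots$, and $C(*)=\emptyset$. We write $C_p(\gamma)$
for the set of nodes of $C(\gamma)$ of rank greater than $p$.

Let $H_n$ be the set of nodes of rank $n$ and positive weight. A set $S$ of nodes is
called admissible if, for every $n$, either $S\cap\Delta_n=H_n$ or
$S\cap H_n=\emptyset$. For admissible $S$ and $s\in\N_0$ we define a linear
projection $P^S_s$ from the finitely supported vectors onto $\ell^1(\Gamma_s)$ by
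recursion on the rank:
\begin{equation}\label{proj}
P^S_se_\gamma=
\begin{cases}
e_\gamma&\text{if }\gamma\in\Gamma_s,\\
P^S_sc_\gamma&\text{if }\gamma\in S\setminus\Gamma_s,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
On $\ell^1(\Gamma_{n-1})$ this depends only on $S\cap\Gamma_{n-1}$, so the following
definition is not circular.

Suppose $\Gamma_{n-1}$ has been constructed. Let $\Delta_n$ consist of all
$(n,j,\xi,u)$ which satisfy these four conditions.
\begin{itemize}
\item $0\leq j\leq n$, and $\xi$ is $*$ or a node of $\Gamma_{n-1}$ of weight $j$.
\item If $j\geq1$ then $C(\xi)$ has fewer than $N_j$ elements.
\item $u\in\ell^1(\Gamma_{n-1})$, $\norm{u}_1\leq1$, and $n!\,u$ has integer
coordinates.
\item Either $u=0$, or there is $p\in\{0,\ldots,n-1\}$, called an anchor, such that
\begin{align}
&u_\delta=0&&\text{for all }\delta\in C_p(\xi),\label{a1}\\
&\norm{P^S_pu}_1\leq2^{-p}&&\text{for all admissible }S\supset C_p(\xi).\label{a2}
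\end{align}
\end{itemize}
The set $\Delta_n$ is finite and contains $(n,1,*,0)$. This completes the
construction of $\Gamma$, and we identify $\ell^1$ with $\ell^1(\Gamma)$.

If $S$ and $T$ are admissible then so is
$U=(S\cap\Gamma_s)\cup(T\setminus\Gamma_s)$, and induction on the rank in
(\ref{proj}) gives
\begin{equation}\label{semi}
P^S_rP^T_s=P^T_s\quad\text{if }r\geq s,\qquad\quad
P^S_rP^T_s=P^U_r\quad\text{if }r\leq s.
\end{equation}

\step{The basic estimates.}
A string is a finite or infinite sequence of nodes $\gamma_1,\gamma_2,\ldots$ with
$\gamma_{i+1}^-=\gamma_i$ for all $i$. For a finite string
$\sigma=(\gamma_1,\ldots,\gamma_r)$ of weight $j$, let $u(\sigma)$ be the first
non-zero vector among $u_{\gamma_1},\ldots,u_{\gamma_r}$, or $0$ if there is none.
Put
\[
d(\sigma)=e_{\gamma_r}-e_{\gamma_1^-}-\frac1{m_j}\,u(\sigma).
\]
Let $S$ be admissible. We claim that for every such string, with $t$ the rank of
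$\gamma_1$, and for every node $\gamma$ of weight $j$,
\begin{align}
\norm{P^S_sd(\sigma)}_1&\leq 2^{1-t}M/m_j
&&\text{if }\sigma\subset S\text{ and }s<t,\label{e1}\\
\norm{P^S_se_\gamma}_1&\leq M&&\text{for all }s,\label{e2}\\
\norm{P^S_se_\gamma}_1&\leq 2M/m_j&&\text{if }s<j.\label{e3}
\end{align}
We use induction on the rank $n$ of $\gamma_r$ and of $\gamma$. Thus we may assume
that all $P^S_s$ have norm at most $M$ on $\ell^1(\Gamma_{n-1})$.

For (\ref{e1}), let $\delta_1,\ldots,\delta_k$ be the nodes of $\sigma$ with
non-zero load, in order of increasing rank, and let $p_i$ be an anchor of
$\delta_i$. Applying (\ref{proj}) along the string we get
\[
P^S_sd(\sigma)=\frac1{m_j}\sum_{i=2}^kP^S_su_{\delta_i}.
\]
Let $i\geq2$. By (\ref{a1}) the anchor $p_i$ is at least the rank of $\delta_{i-1}$,
and it is less than the rank of $\delta_i$. Hence $t\leq p_2<p_3<\cdots$ and
$C_{p_i}(\delta_i^-)\subset\sigma\subset S$. So (\ref{semi}) and (\ref{a2}) give
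\[
\norm{P^S_su_{\delta_i}}_1=\norm{P^S_sP^S_{p_i}u_{\delta_i}}_1\leq2^{-p_i}M .
\]
Summing over $i$ proves (\ref{e1}).

For (\ref{e2}) and (\ref{e3}) we may suppose $\gamma\in S\setminus\Gamma_s$; note
that $s<j$ implies $\gamma\notin\Gamma_s$. Let $\sigma$ be the longest string in
$S\setminus\Gamma_s$ which ends with $\gamma$, and let $\xi$ be the predecessor of
its first node. Then $P^S_se_\xi$ equals $e_\xi$ if $\xi\in\Gamma_s$, and equals $0$
otherwise. By (\ref{e1}) and the induction hypothesis applied to $u(\sigma)$,
\[
\norm{P^S_se_\gamma-P^S_se_\xi}_1\leq 2M/m_j .
\]
This gives (\ref{e2}) because $1+2M/m=M$. It also gives (\ref{e3}), because for
$s<j$ the set $\Gamma_s$ contains no node of weight $j$. The claim is proved.

\step{The norm and its preduals.}
By (\ref{e2}) the $P^S_s$ extend to $\ell^1(\Gamma)$ with norm at most $M$, and
$P^S_sz\to z$ as $s\to\infty$ for every $z$. We define
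\[
|z|=\sup\{\norm{P^S_sz}_1:\ S\text{ admissible},\ s\in\N_0\},
\qquad Z=(\ell^1(\Gamma),|\cdot|).
\]
Then $\norm{z}_1\leq|z|\leq M\norm{z}_1$, and by (\ref{semi}) every $P^S_s$ is a
contraction on $Z$.

For admissible $S$, let $X_S$ be the closure in $Z^*$ of the space of all $x$ such
that $x=x\circ P^S_s$ for some $s$. It is separable and its norm is equivalent to
$\norm{\cdot}_\infty$. By (\ref{proj}) the equality $x=x\circ P^S_s$ means that
\begin{equation}\label{harm}
x(e_\gamma)=x(c_\gamma)\ \text{ for }\gamma\in S\setminus\Gamma_s,\qquad
x(e_\gamma)=0\ \text{ for }\gamma\notin S\cup\Gamma_s,
\end{equation}
so it persists when $s$ is increased. Since the $P^S_s$ are contractions which
converge pointwise to the identity, the canonical map $Z\to X_S^*$ is isometric, and
we regard it as an inclusion. We now prove:
\begin{equation}\label{pred}
\text{if $S$ contains no infinite string, then }X_S^*=Z.
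\end{equation}

Let $K$ be the $w^*$-closure of $\{e_\gamma:\gamma\in\Gamma\}$ in $X_S^*$. It is
compact and metrizable. We first show that for each $w\in K$ there is
$\xi\in\Gamma\cup\{*\}$ such that
\begin{equation}\label{near}
|(w-e_\xi)(x)|\leq\frac1m\,\norm{x}_\infty\qquad\text{for all }x\in X_S .
\end{equation}
Write $w=w^*\text{-}\lim e_{\gamma_k}$. Let $R_k$ be the longest string in $S$ which
ends with $\gamma_k$; it is empty if $\gamma_k\notin S$. After passing to a
subsequence, each node belongs either to all but finitely many $R_k$ or to only
finitely many. Let $D$ be the set of nodes of the first kind. Any two of them lie on
a common string in $S$, and the nodes between them belong to $D$ as well. So $D$ is
a string in $S$ or empty, and hence it is finite.

Let $\xi_k$ be the node of highest rank in $C(\gamma_k)$ which belongs to $D$ or
does not belong to $S$, and put $\xi_k=*$ if there is none. The nodes of
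$C(\gamma_k)$ above $\xi_k$ lie in $R_k\setminus D$. So for each $s$ they all lie
outside $\Gamma_s$ when $k$ is large. By (\ref{e1}) there are vectors $z_k$ with
$\norm{z_k}_1\leq1/m$ such that
\[
P^S_s(e_{\gamma_k}-e_{\xi_k}-z_k)\to0\qquad\text{for every }s
\]
(take $z_k=0$ if $\xi_k=\gamma_k$). Hence $e_{\gamma_k}-e_{\xi_k}-z_k$ is
$w^*$-null. Along a further subsequence, either $\xi_k$ is constant or its rank
tends to infinity. In the second case $\xi_k\notin S$ for large $k$, so that
$e_{\xi_k}$ is $w^*$-null by (\ref{proj}). In both cases (\ref{near}) follows.

Now let $(x_n)$ be a bounded sequence in $X_S$ with $x_n(e_\gamma)\to0$ for all
$\gamma$, and put
\[
b=\sup_{w\in K}\limsup_n|w(x_n)|.
\]
A functional $w'$ on $X_S$ with $|w'(x)|\leq\norm{x}_\infty$ for all $x$ is
represented by a measure of variation at most $1$ on $K$. By Fatou's lemma it
satisfies $\limsup|w'(x_n)|\leq b$. So (\ref{near}) gives $b\leq b/m$. Thus $b=0$,
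and $(x_n)$ is weakly null.

Finally let $w\in X_S^*$. The functional $w_n(x)=w(x\circ P^S_n)$ belongs to
$\ell^1(\Gamma_n)$. We have $(w-w_n)(x)=w(x-x\circ P^S_n)$, and $x-x\circ P^S_n$
vanishes on $\ell^1(\Gamma_n)$ and has norm at most twice that of $x$. By the
preceding paragraph $w_n\to w$ in norm. Hence $w\in Z$, which proves (\ref{pred}).

\step{Proof of {\rm(i)}.}
The empty set is admissible. By (\ref{harm}) and (\ref{pred}) the space
$X=X_\emptyset$ is $c_0(\Gamma)$ with an equivalent norm, and $X^*=Z$.

\step{Proof of {\rm(ii)}.}
The set $H=\bigcup H_n$ is admissible, and a string of weight $j\geq1$ has at most
$N_j$ elements. So $Y=X_H$ is an isometric predual of $Z$. It does not contain
$\ell^1$ because its dual is separable.

Suppose that $Y$ contains $c_0$ or some $\ell^q$ with $1<q<\infty$. Then there are
$q\in(1,\infty)$, a constant $L$, vectors $y_k\in Y$ and nodes $\gamma_k$ such that
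$\norm{y_k}_\infty\leq1$, $|y_k(e_{\gamma_k})|\geq3/4$ and
\begin{equation}\label{upper}
\sum_{k\in F}|y_k(e_\gamma)|\leq L\,(\#F)^{1/q}
\qquad\text{for all }\gamma\in\Gamma\text{ and all finite }F\subset\N .
\end{equation}
After a summable perturbation we may also assume that $y_k=y_k\circ P^H_{s_k}$ for
some $s_k$. By (\ref{upper}) we have $y_k(e_\gamma)\to0$ for every $\gamma$, so the
rank of $\gamma_k$ tends to infinity.

Call an admissible set $S$ full on $A\subset\N$ if $S\cap\Delta_n=H_n$ for all
$n\in A$. We claim that, after passing to a subsequence, there are an integer $a$,
sets $A_k\subset\N$ and finitely supported vectors $v_k$ with rational coordinates
such that
\begin{gather}
\#A_k\leq a,\qquad\norm{v_k}_1\leq1,\qquad|y_k(v_k)|\geq1/8,\label{v1}\\
\begin{gathered}
\text{for each $p$ and all sufficiently large $k$: }\quad A_k\subset(p,\infty)
\quad\text{and}\\
\norm{P^S_pv_k}_1\leq2^{-p}\ \text{ whenever $S$ is full on }A_k .
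\end{gathered}\label{v2}
\end{gather}
Passing to a subsequence, we are in one of three cases.

If all $\gamma_k$ have weight $0$, take $v_k=e_{\gamma_k}$ and let $A_k$ consist of
the rank of $\gamma_k$. A set which is full on $A_k$ does not contain $\gamma_k$, so
$P^S_pv_k=0$ as soon as this rank exceeds $p$.

If the weight of $\gamma_k$ tends to infinity, take $v_k=e_{\gamma_k}$ and
$A_k=\emptyset$. Then (\ref{v2}) follows from (\ref{e3}).

If all $\gamma_k$ have the same weight $j\geq1$, their chains have at most $a=N_j$
elements. We may therefore assume that $C(\gamma_k)$ consists of a fixed chain
$C(\xi)$, possibly with $\xi=*$, followed by a string $\sigma_k$ whose lowest rank
tends to infinity. Take $v_k=d(\sigma_k)/3$ and let $A_k$ be the set of ranks
occurring in $\sigma_k$. A set which is full on $A_k$ contains $\sigma_k$, so
(\ref{v2}) follows from (\ref{e1}). Moreover
\[
|y_k(v_k)|\geq\frac13\Bigl(\frac34-|y_k(e_\xi)|-\frac14\Bigr)\geq\frac18
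\]
for large $k$. This proves the claim.

Let $J\geq5$ and let $l$ be the integer part of $(N_J-1)/(a+1)$. We construct a
string of weight $J$ through nodes $\delta_0,\ldots,\delta_l$ of ranks
$p_0<\dots<p_l$, together with indices $k_1<\dots<k_l$. Start with
$\delta_0=(J,J,*,0)$.

Given $\delta_{i-1}$, choose $k_i$ larger than the previous indices and so large
that (\ref{v2}) holds for $p=p_{i-1}$ and $k=k_i$. Prolong the string by one node
with load $0$ at each rank in $A_{k_i}$. Let $\xi_i$ be the last node so obtained,
with $\xi_i=\delta_{i-1}$ if $A_{k_i}$ is empty. Choose $p_i$ larger than $s_{k_i}$
and than the rank of $\xi_i$, and so large that $v_{k_i}\in\ell^1(\Gamma_{p_i-1})$
and $p_i!\,v_{k_i}$ has integer coordinates. Put
\[
\delta_i=(p_i,\,J,\,\xi_i,\,\theta_iv_{k_i}),
\]
where by (\ref{v1}) the sign $\theta_i=\pm1$ can be chosen so that
\begin{equation}\label{sign}
|y_{k_i}(c_{\delta_i})|
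=\Bigl|y_{k_i}(e_{\xi_i})+\frac{\theta_i}{m_J}\,y_{k_i}(v_{k_i})\Bigr|
\geq\frac1{8m_J}.
\end{equation}
All these quadruples are nodes. Indeed, the whole string has at most
$1+l(a+1)\leq N_J$ elements, and $p_{i-1}$ is an anchor for $\delta_i$. To see the
latter, note that $C_{p_{i-1}}(\xi_i)$ consists of the nodes with load $0$ just
added, which gives (\ref{a1}). They have positive weight, so an admissible set
containing them is full on $A_{k_i}$, and (\ref{a2}) follows from (\ref{v2}).

Fix $i\in\{1,\ldots,l\}$ and write $y=y_{k_i}$. Since $p_i>s_{k_i}$, we can apply
(\ref{harm}) along the string from $\delta_l$ down to $\delta_i$ and obtain
\[
y(e_{\delta_l})=y(c_{\delta_i})+\frac1{m_J}\sum_{i<r\leq l}\theta_r\,y(v_{k_r}).
\]
For $r>i$ we have $y=y\circ P^H_{p_{r-1}}$, and $H$ is full on every set. So
$|y(v_{k_r})|\leq2^{-p_{r-1}}$ by (\ref{v2}), and the last sum has modulus at most
$2^{1-p_i}\leq1/16$. With (\ref{sign}) this gives
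$|y_{k_i}(e_{\delta_l})|\geq1/(16m_J)$. Summing over $i$ and using (\ref{upper}) we
get
\[
l^{1-1/q}\leq16\,L\,m_J=16\,L\,m\,2^J .
\]
This is false for large $J$, since $l$ grows like $2^{J^2}/(a+1)$. Hence (ii) holds.

\step{Proof of {\rm(iii)}.}
By Zippin's theorem we may assume that $E$ has a normalized, bimonotone and
shrinking basis $(x_i)$. Supports of functionals refer to the basis $(x_i^*)$ of
$E^*$. Let $G$ be the set of non-zero, finitely supported $g\in E^*$ such that all
$2^{i+2}g(x_i)$ are integers, and such that either $\norm{g}\leq1$, or $\supp g$ is
a single point and $\norm{g}\leq m$. For $\norm{x}=1$ there is a finitely supported
$f$ with $\norm{f}\leq1/2$ and $|f(x)|>3/8$. Rounding its coordinates changes $f$ by
at most $\sum_i2^{-i-2}=1/4$. Hence
\begin{equation}\label{norming}
\tfrac18\norm{x}\leq\sup_{g\in G}|g(x)|\leq m\norm{x}\qquad\text{for all }x\in E .
\end{equation}

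We cut functionals into pieces as in \cite{FOS}. Let $g\in G$ have at least two
points in its support. Write $g=b_1+\dots+b_r$, where $b_1$ is the longest initial
part of $g$ which has one-point support or norm at most $1/m$, $b_2$ is obtained in
the same way from $g-b_1$, and so on. By maximality and bimonotonicity,
\begin{equation}\label{pieces}
\norm{b_i+b_{i+1}}>1/m\qquad\text{for }i<r .
\end{equation}
Put $g'=g-b_r$ and $g''=mb_r$, so that $g=g'+g''/m$. Then $g'\in G\cup\{0\}$ and
$g''\in G$. If $g'$ has at least two points in its support, its pieces are
$b_1,\ldots,b_{r-1}$.

For each $k$ only finitely many $g\in G$ have $\max\supp g=k$. So we can enumerate
$G$ as a sequence, ordered first by increasing $\max\supp g$, then by decreasing
$\min\supp g$, and then by decreasing norm. Then $g'$ (if non-zero) and $g''$ come
before $g$. For the $n$-th element $g$ of $G$ we define a node of rank $n$ by
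\[
\gamma(g)=
\begin{cases}
(n,0,*,0)&\text{if $\supp g$ is a single point,}\\
(n,0,\gamma(g'),e_{\gamma(g'')})&\text{otherwise,}
\end{cases}
\]
where $\gamma(0)=*$.

We have to check that the second quadruple has an anchor. If $g'=0$ we take $p=0$,
since $P^S_0=0$. Otherwise we take for $p$ the rank of $\gamma(g')$, so that
(\ref{a1}) is void. Consider those $f\in G$ which come before $g$ and satisfy
$\min\supp f>\max\supp g'$. For each of them $\gamma(f)$ has rank greater than $p$,
and $c_{\gamma(f)}$ is a linear combination of vectors $e_{\gamma(h)}$ with $h$
before $f$ and $\supp h\subset\supp f$. By (\ref{proj}) and induction,
$P^S_pe_{\gamma(f)}=0$ for all such $f$ and all admissible $S$. This applies to
$f=g''$ and gives (\ref{a2}).

The set $S(E)=\{\gamma(g):g\in G\}$ consists of nodes of weight $0$, so it is
admissible. Suppose it contains an infinite string $\gamma(f_1),\gamma(f_2),\ldots$
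Then $f_{i+1}'=f_i$ for all $i$. So the $f_i$ form a bounded subsequence of the
partial sums of one series $\sum\alpha_kx_k^*$, and they converge in norm because
$(x_k^*)$ is boundedly complete. But $f_{i+1}-f_i$ and $f_{i+2}-f_{i+1}$ are
consecutive pieces of $f_{i+2}$, so $\norm{f_{i+2}-f_i}>1/m$ by (\ref{pieces}). This
is a contradiction. By (\ref{pred}), $X_E=X_{S(E)}$ is therefore an isometric
predual of $Z$.

Define $T:E\to\ell^\infty(\Gamma)$ by
\[
(Tx)(e_{\gamma(g)})=g(x)\ \text{ for }g\in G,\qquad
(Tx)(e_\gamma)=0\ \text{ for }\gamma\notin S(E).
\]
By (\ref{norming}) this is an isomorphic embedding. Let $x$ be in the span of
$x_1,\ldots,x_k$, and let $s$ be the number of $g\in G$ with $\max\supp g\leq k$.
Suppose that $\gamma(g)$ has rank greater than $s$. If $\supp g$ is a single point,
then $g(x)=0$ and $c_{\gamma(g)}=0$. Otherwise
\[
(Tx)(c_{\gamma(g)})=g'(x)+g''(x)/m=g(x).
\]
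Thus $Tx$ satisfies (\ref{harm}) for $S=S(E)$ and belongs to $X_E$. By density $T$
maps $E$ into $X_E$, which completes the proof.\ebew

\medskip
Every infinite dimensional subspace of $c_0$ contains $c_0$. So the spaces $X$ and
$Y$ of theorem \ref{main} are totally incomparable, and a given infinite dimensional
space $F$ is missing from at least one of them. Comparing that one with $X_F$ we
obtain
\begin{coro}\label{cor}
There are two totally incomparable Banach spaces with isometric separable duals.
For every infinite dimensional Banach space $F$ with separable dual there are two
Banach spaces with isometric duals of which exactly one contains $F$.
\end{coro}
Remarks:\\
1.
Theorem \ref{main} is best possible in several respects. For $\eps=0$ both (ii) and
(iii) fail, by the theorem of Fonf quoted above. The separability of $E^*$ in (iii)
is necessary because $Z$ is separable. The predual in (iii) has to depend on $E$,
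since by Szlenk's theorem \cite{Sz} no space with separable dual contains all
separable reflexive spaces. Corollary \ref{cor} does not extend to $F=\ell^1$: by
results of Pe\l czy\'nski \cite{Pe} and Hagler \cite{Ha}, a Banach space contains
$\ell^1$ if and only if its dual contains $L^1[0,1]$.\\
2.
The space $Y$ has a separable dual and contains neither $c_0$ nor $\ell^1$, yet it
is not a unique predual. In particular it fails the Radon--Nikod\'ym property,
unlike the spaces of \cite{BD}. So the sufficient condition for uniqueness that the
dual contain no copy of $\ell^1$ cannot be weakened to the absence of $c_0$ and
$\ell^1$ from the space itself, even for spaces with separable dual.\\
3.
The proof uses neither part of theorem \ref{known} and yields both, although the
cutting of functionals in (iii) is taken from \cite{FOS}. The analysis of the
$w^*$-closure of the unit vectors in the proof of (\ref{pred}) is similar in spirit
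to that of Alspach \cite{Al} for the spaces of \cite{BD}. The new ingredients are
the admissible sets and the conditions (\ref{a1}) and (\ref{a2}), which keep the
whole semigroup (\ref{semi}) bounded.\\
4.
In \cite{FOS} the isomorphic predual containing $E$ can be chosen without $c_0$
whenever $E$ does not contain $c_0$. We do not know whether this can be achieved
with isometric preduals of one fixed space. Nor do we know whether there is an
equivalent norm on $\ell^1$ among whose isometric preduals one finds, up to
isomorphism, every isomorphic predual of $\ell^1$ which contains $c_0$.

\begin{thebibliography}{99}
\bibitem{ACV} R.\ J.\ Aliaga, M.\ C\'uth and F.\ Vico. Lipschitz-free spaces are
strongly unique preduals. arXiv:2609.24392, 2026.
\bibitem{Al} D.\ Alspach. The dual of the Bourgain--Delbaen space.
{\it Israel J.\ Math.} 117 (2000), 239--259.
\bibitem{AH} S.\ A.\ Argyros and R.\ G.\ Haydon. A hereditarily indecomposable
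$\mathcal L_\infty$-space that solves the scalar-plus-compact problem.
{\it Acta Math.} 206 (2011), 1--54.
\bibitem{BD} J.\ Bourgain and F.\ Delbaen. A class of special
$\mathcal L_\infty$ spaces. {\it Acta Math.} 145 (1980), 155--176.
\bibitem{Fo} V.\ P.\ Fonf. One property of Lindenstrauss--Phelps spaces.
{\it Funct.\ Anal.\ Appl.} 13 (1979), 66--67.
\bibitem{FOS} D.\ Freeman, E.\ Odell and Th.\ Schlumprecht. The universality of
$\ell_1$ as a dual space. {\it Math.\ Ann.} 351 (2011), 149--186.
\bibitem{G} G.\ Godefroy. Existence and uniqueness of isometric preduals: a survey.
{\it Contemp.\ Math.} 85 (1989), 131--193.
\bibitem{GT} G.\ Godefroy and M.\ Talagrand. Nouvelles classes d'espaces de Banach
\`a pr\'edual unique. {\it S\'eminaire d'Analyse Fonctionnelle 1980--1981},
\'Ecole Polytechnique, Palaiseau.
\bibitem{Gr} A.\ Grothendieck. Une caract\'erisation vectorielle-m\'etrique des
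espaces $L^1$. {\it Canad.\ J.\ Math.} 7 (1955), 552--561.
\bibitem{Ha} J.\ Hagler. Some more Banach spaces which contain $\ell^1$.
{\it Studia Math.} 46 (1973), 35--42.
\bibitem{LT} J.\ Lindenstrauss and L.\ Tzafriri. {\it Classical Banach Spaces I}.
Springer, 1977.
\bibitem{Pe} A.\ Pe\l czy\'nski. On Banach spaces containing $L_1(\mu)$.
{\it Studia Math.} 30 (1968), 231--246.
\bibitem{Pf} H.\ Pfitzner. A separable L-embedded Banach space has property (X) and
is therefore the unique predual of its dual. arXiv:math/0507354, 2005.
\bibitem{Sa} S.\ Sakai. {\it $C^*$-Algebras and $W^*$-Algebras}. Springer, 1971.
\bibitem{Sz} W.\ Szlenk. The non-existence of a separable reflexive Banach space
universal for all separable reflexive Banach spaces.
{\it Studia Math.} 30 (1968), 53--61.
\bibitem{Z1} M.\ Zippin. On some subspaces of Banach spaces whose duals are $L_1$
spaces. {\it Proc.\ Amer.\ Math.\ Soc.} 23 (1969), 378--385; correction, ibid.\ 146
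(2018), 5257--5262.
\bibitem{Z2} M.\ Zippin. Banach spaces with separable duals.
{\it Trans.\ Amer.\ Math.\ Soc.} 310 (1988), 371--379.
\end{thebibliography}
\end{document}
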